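\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\para}{\par\medskip\refstepcounter{Theorem}\noindent\textbf{\theTheorem.}\ }
\renewcommand{\theequation}{\Alph{equation}}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\bD}{\overline{\mathcal D}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\RsHom}{\mathbf R\sHom}
\newcommand{\D}{\mathbf D}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Sym}{Sym}
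\DeclareMathOperator{\Spec}{Spec}

\title{Hodge theorem for the logarithmic de Rham complex\\ via primitives of closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Hablicsek \cite{Hab} characterized the normal crossing pairs of dimension less than $p$ which lift modulo $p^2$ in three ways: by a line bundle on a derived self-intersection, by a splitting of logarithmic differential operators, and by the formality of the parabolic de Rham complex. We give a short and elementary proof of this theorem. All four conditions say that one can adjoin to the structure sheaf a primitive of every closed logarithmic $1$-form.

\section{Introduction}

\para Let $X$ be a smooth variety of dimension $n$ over a perfect field $k$ of characteristic $p$, and let $D\subset X$ be a reduced normal crossing divisor. Write $F:(X,D)\to(X',D')$ for the relative Frobenius morphism. Deligne and Illusie \cite{DelIll} and Kato \cite{Kat} proved that if $p>n$ and $(X,D)$ lifts to $W_2(k)$, then $F_*\Omega^\bullet_X(\log D)$ is \emph{formal}, that is, isomorphic in $\D(X')$ to a complex with zero differential. For proper $X$ this forces the spectral sequence
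\[E_1^{ab}=H^b(X,\Omega^a_X(\log D))\Rightarrow R^{a+b}\Gamma(X,\Omega^\bullet_X(\log D))\]
to degenerate.

\para For $D=0$, Arinkin, C\u ald\u araru and Hablicsek \cite{AriCalHab} interpreted formality as the triviality of a line bundle on the derived self-intersection of the zero section of $T^*X'$. Hablicsek extended this to pairs by means of parabolic sheaves. His main theorem is the one we reprove; its terms are recalled in Sections \ref{sec:log} and \ref{sec:charp}.

\begin{Theorem}[\cite{Hab}]\label{thm:main}
If $p>\dim X$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] The pair $(X,D)$ has a lifting to $W_2(k)$.
\item[(2)] The associated parabolic line bundle $\cL_*$ is trivial.
\item[(3)] The parabolic algebra of crystalline logarithmic differential operators splits on the first infinitesimal neighborhood of the zero section of $T^*X'(\log D')$.
\item[(4)] The parabolic complex $F_*\Omega^\bullet_X(\log D)_*$ is quasi-isomorphic to a formal complex with the trivial parabolic structure.
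\end{itemize}
\end{Theorem}

\para Our proof passes through a single object: an $\cO_{X'}$-module $E\supset F_*\cO_X$ in which every closed logarithmic $1$-form locally has a primitive, unique up to $\cO_{X'}$. The lifting, the splitting and the decomposition are all read off from $E$.
\begin{itemize}
\item A lift of a function $f$ modulo $p^2$ is a primitive of $-f^{p-1}df$.
\item The splitting module consists of the maps $E\to F_*\cO_X$ which are $\cO_X$-linear on functions.
\item The complex $F_*\cO_X\to E$ resolves $\Omega^1_{X'}(\log D')[-1]$ and maps to the de Rham complex.
\end{itemize}

\para The proof in \cite{Hab} uses the Azumaya property over the whole cotangent bundle, Morita theory, and logarithmic versions of the formality theorems and HKR classes for twisted derived intersections. It quotes \cite{EsnVie} for the relation with (1). The classical arguments for that relation \cite{DelIll,EsnVie,Kat} construct local liftings of Frobenius and homotopies between them, and the splitting modules of \cite{OguVol,Sch} are built from the torsor of such liftings. Recent treatments use de Rham stacks \cite{Bar,IshYos,Ter}. We need none of these tools or results. In particular, Frobenius is never lifted, even locally.

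\para Several of the ideas below are borrowed. The sheaves $E$ are a concrete form of the splittings of $\tau_{\le1}F_*\Omega_X^\bullet$ in \cite[\S3]{DelIll}, where these are shown to correspond to liftings. The gluing in Proposition \ref{prop:lift} and the antisymmetrization in Proposition \ref{prop:formal} also come from \cite{DelIll}. For $D=0$, a more direct comparison of the two obstructions was given by Srinivas \cite{Sri}. Building liftings out of $W_2(\cO_X)$ is a known device \cite{AchZda,DeCFloLuc,Zda}, and the map $\sigma$ that we use for it goes back to Serre \cite{Ser}. Our splitting module is modeled on the first-order part of the one in \cite{OguVol}. Lemma \ref{lem:local} reproves the computation of Cartier, its twisted form (see \cite{Har}), and the splitting on the zero section from \cite{Hab}. The duality in Proposition \ref{prop:line} is that of \cite{AriCalHab,Hab}; compare also \cite[Theorem A]{IshYos}. Our contribution is to derive the whole logarithmic theorem from $E$ by explicit formulas.

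\para Section \ref{sec:log} fixes the conventions on liftings and parabolic sheaves. Section \ref{sec:charp} contains a calculation with monomials and shows that (2) and (4) both amount to the formality of $F_*\Omega^\bullet_X(\log D)$. Section \ref{sec:prim} introduces $E$ and carries out the three constructions above. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and the Hodge theorem.

\section{Background on logarithmic schemes}\label{sec:log}

In this section we set up the notation. The prime $p$ is arbitrary unless we say otherwise.

\para Since $F$ is a homeomorphism we omit $F_*$. We write $\cO=\cO_X$ and identify $\cO'=\cO_{X'}$ with the subring of $p$-th powers. Tensor products without a subscript are over $\cO'$. We put $\Omega^q=\Omega^q_X(\log D)$, and we let $T$ and $T'$ be the logarithmic tangent sheaves of $(X,D)$ and $(X',D')$.

A \emph{chart} is an affine scheme $U$, \'etale over $X$, with an \'etale map $(t_1,\dots,t_n):U\to\mathbb A^n$ such that $t_1\cdots t_n$ is an equation of $D|_U$. Some of the $t_i$ may be units. Charts cover $X$, and we check local statements on them. On a chart the forms $\dlog t_i=dt_i/t_i$ are a basis of $\Omega^1$. The dual basis of $T$ consists of the commuting fields $\theta_i=t_i\,\partial/\partial t_i$.

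\para A \emph{lifting} of $(X,D)$ is a flat $W_2(k)$-scheme with reduction $X$, together with a relative normal crossing divisor lifting $D$. Thus, on a covering by charts, the divisor has equation $x_1\cdots x_n$ for some lifts $x_i$ of the $t_i$. Isomorphisms of liftings must reduce to the identity and preserve the divisors.

Consider two liftings of a chart, with such coordinates $x_i$ and $y_i$. The $x_i$ define an \'etale map to $\mathbb A^n_{W_2(k)}$. So for any $b_1,\dots,b_n\in\cO$ there is exactly one $W_2(k)$-isomorphism of the structure sheaves which lifts the identity and sends $x_i$ to $y_i+pb_i$. It sends $\prod x_i$ to $\prod y_i+p\sum_i b_i\prod_{l\ne i}t_l$. Hence it preserves the divisors if and only if $\sum b_i/t_i$ is regular, that is, each $t_i$ divides $b_i$. The isomorphisms between the two liftings are therefore parametrized by
\begin{equation}\label{eq:isolift}
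x_i\mapsto y_i(1+pc_i),\qquad (c_1,\dots,c_n)\in\cO^{\oplus n}.
\end{equation}

\para Let $Y$ be a scheme flat over $X'$. A \emph{parabolic sheaf} $M_*$ on $Y$ is a sequence of quasi-coherent sheaves $\cdots\to M_{j+1}\to M_j\to\cdots$, $j\in\mathbb Z$, with compatible identifications $M_{j+p}=M_j(-D')$ under which $M_{j+p}\to M_j$ is the natural map. (We number the steps of the filtrations in \cite{Hab} by integers instead of real weights.) It is a \emph{parabolic bundle} if the maps are injective and $M_0$ is a vector bundle. The \emph{trivial} parabolic structure on a sheaf or complex $V$ is $V\otimes\cO'_*$, where
\[\cO'_j=\cO'(-\lceil j/p\rceil D').\]
The parabolic algebra $\sEnd(M_*)$ has as its $j$-th term the sheaf of morphisms $M_*\to M_{*+j}$. A parabolic $\cO_Y$-algebra \emph{splits} if it is isomorphic to $\sEnd(M_*)$ for some parabolic bundle $M_*$.

The basic examples on $X'$ are
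\[\cO_j=\cO(-jD)\qquad\text{and}\qquad K_j=\Omega^\bullet(-jD).\]
The complex in (4) is $K_*$. We write $K=K_0$, $H=\cH^1(K)$, and $Z^1\subset\Omega^1$ for the closed forms.

\section{Background on differential operators in positive characteristic}\label{sec:charp}

In this section we recall the objects in conditions (2) and (3), and we compare (2) with (4).

\para The sheaf $\cD$ of crystalline logarithmic differential operators is the enveloping algebra of the Lie algebroid $T$. Its modules are the integrable logarithmic connections. We use two standard facts about it.
\begin{itemize}
\item On a chart, the monomials in the $\theta_i$ are a basis of $\cD$ over $\cO$. The Spencer complex $\cD\otimes_\cO\wedge^\bullet T$ resolves $\cO$, so that $K=\RsHom_\cD(\cO,\cO)$ \cite{Rin}.
\item The $p$-curvature map $\delta\mapsto\delta^p-\delta^{[p]}$ is $p$-linear with central values \cite{OguVol,Sch}. It makes $\cD$ an algebra over $S=\Sym_{\cO'}T'$. On a chart, $S=\cO'[\xi_1,\dots,\xi_n]$ with $\xi_i=\theta_i^p-\theta_i$.
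\end{itemize}
Since $T$ preserves each $\cO_j$, the sheaves $\cA_j=\cO_j\otimes_\cO\cD$ form a parabolic algebra on $\Spec S=T^*X'(\log D')$, denoted by $D(\log D)_*$ in \cite{Hab}. Each $\cA_j$ is locally free of rank $p^{2n}$ over $S$. Let $J\subset S$ be the ideal of the zero section, and put $\bD=\cD/J\cD$ and $\bA_*=\cA_*/J\cA_*$. Condition (3) says that $\cA_*/J^2\cA_*$ splits on $\Spec S/J^2$.

For a $\cD$-module $N$, let $N^\nabla$ be the subsheaf killed by $T$.

\begin{Lemma}\label{lem:local}\
\begin{itemize}
\item[(a)] We have $\cH^q(K)=\wedge^q_{\cO'}H$ for all $q\geq0$. On a chart, $H$ is free on the classes of the $\dlog t_i$.
\item[(b)] The inclusion $K\otimes\cO'_*\to K_*$ is a quasi-isomorphism. In particular $\cO_j^\nabla=\cO'_j$.
\item[(c)] The action map $\bA_*\to\sEnd(\cO_*)$ is an isomorphism.
\item[(d)] The functor $N\mapsto N^\nabla$ is exact on $\bD$-modules.
\end{itemize}
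\end{Lemma}

\begin{proof}
On a chart, the monomials $t^a$ with $j\le a_i<j+p$ are a basis of $\cO_j$ over $\cO'$, and $\theta_it^a=a_it^a$. So $K_j$ is the direct sum of the complexes $t^a\cdot\wedge^\bullet(\bigoplus_i\cO'\dlog t_i)$, whose differential is the wedge product with $\sum a_i\dlog t_i$. Such a complex is acyclic unless $p$ divides every $a_i$. The one remaining summand has all $a_i=p\lceil j/p\rceil$ and zero differential. It is the same for $K_j$ as for $K\otimes\cO'_j=K_{p\lceil j/p\rceil}$. This proves (a) and (b).

The ring $\mathbb F_p[\theta_1,\dots,\theta_n]/(\theta_i^p-\theta_i)$ is the ring of functions on $\mathbb F_p^n$. Let $\epsilon_a$ be the characteristic function of the point $a$. Then $N^\nabla=\epsilon_0N$, which proves (d).

Moreover $\bA_j=\bigoplus_a\cO_j\epsilon_a$, and $\sum f_a\epsilon_a$ sends $t^a$ to $f_at^a$. A section of $\sEnd(\cO_*)_j$ is an $\cO'$-linear endomorphism $\varphi$ of $\bigcup_m\cO_m$ with $\varphi(\cO_m)\subset\cO_{m+j}$ for all $m$. It is determined by the functions $f_a=\varphi(t^a)/t^a$, which are regular off $D$ and depend only on $a$ modulo $p$. For (c) we must show that $f_a\in\cO_j$. Given $i$, choose the representative $a\in\mathbb Z^n$ so that $a_i$ is its smallest entry. Then $t^a\in\cO_{a_i}$, so $\varphi(t^a)\in\cO_{a_i+j}$, and $f_a$ has order at least $j$ along $t_i=0$.
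\end{proof}

\para We recall the associated line bundle of \cite{AriCalHab,Hab}. Let $Q=S\otimes\wedge^\bullet T'$ be the Koszul dg-algebra resolving $S/J=\cO'$. The derived self-intersection $W$ of the zero section has structure sheaf
\[\Lambda=Q/JQ=\bigoplus_q\wedge^qT'[q],\]
with zero differential. The two projections $W\to X'$ are given by $\cO'\to\Lambda$ and $Q\to\Lambda$. The pullbacks of the splitting module $\cO_*$ along them are $\Lambda\otimes\cO_*$ and $N_*=\Lambda\otimes_Q^{\mathbf L}\cO_*$. Both are modules over $\cA_*|_W=\Lambda\otimes\bA_*$, and the \emph{associated line bundle} is their difference
\[\cL_*=\RsHom_{\Lambda\otimes\bA_*}(\Lambda\otimes\cO_*,N_*).\]
It is \emph{trivial} if it is isomorphic to $\Lambda\otimes\cO'_*$ in the derived category of parabolic dg-modules over $\Lambda$.

\begin{Proposition}\label{prop:line}
Each of the conditions (2) and (4) is equivalent to the formality of $K$ in $\D(X')$.
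\end{Proposition}

\begin{proof}
For (4), use Lemma \ref{lem:local}(b) in one direction and take the term $j=0$ in the other.

We turn to (2). Since $\cO_*=\bA_*/\bA_*T$, adjunction and Lemma \ref{lem:local}(d) give $\cL_j=N_j^\nabla$. The $Q$-module $\cO_j$ is locally a sum of copies of $\cO'\simeq Q$. Hence $\cH^0(N_j)=\cO_j$, and the action of $\Lambda$ gives a $\cD$-linear isomorphism $\Lambda\otimes\cO_j\to\cH^\bullet(N_j)$. By Lemma \ref{lem:local}(b) and (d) we get
\begin{equation}\label{eq:coh}
\cH^\bullet(N_*)=\Lambda\otimes\cO_*,\qquad\cH^\bullet(\cL_*)=\Lambda\otimes\cO'_*.
\end{equation}
If $\cL_*$ is trivial, then $\cL_0\cong\Lambda$ is formal. Conversely, if $\cL_0$ is formal, there is a morphism $\cO'\to\cL_0$ in $\D(X')$ which is the identity on $\cH^0$. By \eqref{eq:coh}, the composite
\[\Lambda\otimes\cO'_*\to\Lambda\otimes\cO'_*\otimes\cL_0\to\cL_*\]
with the multiplication map is a trivialization.

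It remains to compare $\cL_0$ with $K$. Since $\cD$ is flat over $S$, we have $N_0=\cO'\otimes_S^{\mathbf L}\cO=\bD\otimes_\cD^{\mathbf L}\cO$ as complexes of $\bD$-modules. By \eqref{eq:coh}, the multiplication $\cO\otimes\cL_0\to N_0$ is a quasi-isomorphism. Therefore
\[K=\RsHom_\cD(\cO,\cO)=\RsHom_{\bD}(N_0,\cO)=\RsHom_{\bD}(\cO\otimes\cL_0,\cO)=\RsHom_{\cO'}(\cL_0,\cO'),\]
where the last step uses Lemma \ref{lem:local}(d) again. So $K$ and $\cL_0$ are dual perfect complexes with locally free cohomology, and one is formal exactly when the other is.
\end{proof}

\section{Sheaves of primitives}\label{sec:prim}

In this section we introduce $E$ and relate it to liftings, to splittings and to formality.

\begin{Definition}
A \emph{sheaf of primitives} is an $\cO'$-module $E$ containing $\cO$, with an $\cO'$-linear map $d:E\to Z^1$ extending the differential of $\cO$, such that the sequence
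\[0\to\cO'\to E\xrightarrow{d}Z^1\to0\]
is exact. Equivalently, $d$ induces an isomorphism $E/\cO\to H$. Isomorphisms of sheaves of primitives must commute with $d$ and be the identity on $\cO$.
\end{Definition}

\para On a chart, choose $\ell_i\in E$ with $d\ell_i=\dlog t_i$. By Lemma \ref{lem:local}(a),
\begin{equation}\label{eq:model}
E=\cO\oplus\cO'\ell_1\oplus\dots\oplus\cO'\ell_n.
\end{equation}
Conversely this formula, with the $\ell_i$ as symbols, defines a sheaf of primitives on any chart. Given a second sheaf of primitives with sections $m_i$ such that $dm_i=\dlog t_i$, the isomorphisms from $E$ to it are parametrized by
\begin{equation}\label{eq:isoprim}
\ell_i\mapsto m_i-c_i^p,\qquad(c_1,\dots,c_n)\in\cO^{\oplus n}.
\end{equation}

\begin{Proposition}\label{prop:lift}
A sheaf of primitives exists if and only if $(X,D)$ lifts to $W_2(k)$.
\end{Proposition}

\begin{proof}
Given $E$, make $\cO\times E$ a ring by the formulas for Witt vectors,
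\[(f,e)+(g,e')=(f+g,\ e+e'-P(f,g)),\qquad(f,e)(g,e')=(fg,\ f^pe'+g^pe),\]
where $P(x,y)=((x+y)^p-x^p-y^p)/p\in\mathbb Z[x,y]$. This is the pushout of the square-zero extension $W_2(\cO)\to\cO$ along the inclusion $\cO\subset E$ of its kernel. The map
\[\sigma:\cO\times E\to Z^1,\qquad\sigma(f,e)=f^{p-1}df+de,\]
is additive, as one sees by differentiating $P$. It sends $(f,e)(g,e')$ to $f^p\sigma(g,e')+g^p\sigma(f,e)$. Hence
\[R(E)=\ker\sigma\]
is a $W_2(k)$-subalgebra. By the definition of $E$, the projection $R(E)\to\cO$ is surjective with kernel $\{(0,f^p):f\in\cO\}$. Since $p\cdot(f,e)=(0,f^p)$, multiplication by $p$ identifies $\cO$ with this kernel. So $R(E)$ is the structure sheaf of a flat lifting of $X$. The construction commutes with \'etale localization, because a morphism of smooth $W_2(k)$-schemes which is \'etale modulo $p$ is \'etale.

Next we lift $D$. If $u\in\cO$ is invertible off $D$ and $d\ell=\dlog u$, put $[u,\ell]=(u,-u^p\ell)\in R(E)$. Then
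\begin{equation}\label{eq:symbol}
[u,\ell]\,[v,m]=[uv,\ell+m],\qquad[1,-c^p]=1+pc.
\end{equation}
As $u$ runs through the local equations of $D$, the elements $[u,\ell]$ therefore differ by units, and they define a divisor. On a chart its equation is $\prod[t_i,\ell_i]$. Thus $R(E)$ is a lifting of the pair.

For the converse, observe that by \eqref{eq:symbol} the isomorphism \eqref{eq:isoprim} induces $[t_i,\ell_i]\mapsto[t_i,m_i](1+pc_i)$, which is \eqref{eq:isolift}. So every isomorphism of liftings $R(E_1)\to R(E_2)$ comes from a unique isomorphism $E_1\to E_2$. This holds on charts, hence by uniqueness on every \'etale $X$-scheme.

Now let a lifting be given, and cover $X$ by charts $U_\alpha$ on which its divisor is cut out by lifted coordinates. Define $E_\alpha$ by \eqref{eq:model}, and use \eqref{eq:isolift} to choose an isomorphism $\rho_\alpha$ from $R(E_\alpha)$ to the given lifting of $U_\alpha$. On $U_\alpha\times_XU_\beta$, the map $\rho_\beta^{-1}\rho_\alpha$ comes from a unique isomorphism $E_\alpha\to E_\beta$. Uniqueness gives the cocycle condition, so the coherent sheaves $E_\alpha$ descend to a sheaf of primitives.
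\end{proof}

\begin{Proposition}\label{prop:split}
A sheaf of primitives exists if and only if $\cA_*/J^2\cA_*$ splits. In that case some splitting module restricts to $\cO_*$ on the zero section.
\end{Proposition}

\begin{proof}
Given $E$, define an $\cO$-module with a logarithmic connection by
\[M=\{\varphi\in\sHom_{\cO'}(E,\cO):\varphi(f)=f\varphi(1)\text{ for }f\in\cO\},\qquad
(\nabla\varphi)(e)=d(\varphi(e))-\varphi(1)\,de.\]
On a chart, $\varphi\mapsto\varphi(1)+\sum\varphi(\ell_i)\xi_i$ identifies $M$ with $\cO\otimes S/J^2$, and then
\[\nabla_{\theta_i}=\theta_i\otimes1-1\otimes\xi_i.\]
These operators commute, so $M$ is a $\cD$-module. Since $\theta_i^p=\theta_i$ on $\cO$ and $\xi_i^p\in J^2$, we have $\nabla_{\theta_i}^p-\nabla_{\theta_i}=1\otimes\xi_i$. So the identification is $S$-linear. In particular $J^2M=0$, and $\varphi\mapsto\varphi(1)$ identifies the $\cD$-module $M/JM$ with $\cO$.

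The sheaves $M_j=\cO_j\otimes_\cO M$ form a module over $\cA_*/J^2\cA_*$. As a parabolic bundle it is locally $\cO_*\otimes S/J^2$, so locally $\sEnd(M_*)=\sEnd(\cO_*)\otimes S/J^2$. By Lemma \ref{lem:local}(c), the action map $\cA_j/J^2\cA_j\to\sEnd(M_*)_j$ is a map of vector bundles over $S/J^2$ which is bijective modulo $J$. Hence it is bijective.

Conversely, let $M_*$ be any splitting module, and put $M=M_0$ and $L=M/JM$. Comparing ranks off $D$ shows that the locally free $S/J^2$-module $M$ has rank $p^n$. Thus $JM=T'\otimes L$ as $\cD$-modules, and $L$ is locally free of rank $p^n$ over $\cO'$. It follows that $L$ has depth $n$ over $\cO$ at each closed point, so it is a line bundle on $X$ by the Auslander--Buchsbaum formula. Applying $\sHom_\cO(-,L)$ to $0\to JM\to M\to L\to0$ gives an exact sequence of integrable logarithmic connections
\[0\to\cO\to\sHom_\cO(M,L)\to (T')^\vee\otimes\cO\to0,\]
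whose outer terms carry $d$ and $1\otimes d$. Let $E$ be the preimage of $(T')^\vee$. For $e\in E$, the section $\nabla e$ lies in the subsheaf $\Omega^1$ and is closed by integrability. Call it $de$.

It remains to see that the induced map $(T')^\vee=E/\cO\to H$ is bijective. On a chart, let $\lambda\in (T')^\vee$ be the image of $e$, and write $de=df+\sum c_i\dlog t_i$ with $f\in\cO$ and $c_i\in\cO'$. Then $\theta_ie=\theta_if+c_i$, so
\[(\theta_i^p-\theta_i)e=(\theta_i^{p-1}-1)(\theta_if+c_i)=-c_i.\]
On the other hand, $\theta_i$ acts on maps $M\to L$ as the difference of the commuting operators $\theta_i\circ(-)$ and $(-)\circ\theta_i$. So the same element equals $\xi_i\circ e-e\circ\xi_i=-\lambda(\xi_i)$. Our map is therefore $\lambda\mapsto\sum\lambda(\xi_i)\dlog t_i$, which is bijective by Lemma \ref{lem:local}(a).
\end{proof}

\begin{Proposition}\label{prop:formal}
If $K$ is formal, then a sheaf of primitives exists. The converse holds if $p>n$.
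\end{Proposition}

\begin{proof}
Let $(I^\bullet,\partial)$ be an injective resolution of $\cO'$. If $K$ is formal, there is an $\cO'$-linear chain map $r:K\to I^\bullet$ which is the identity on $\cH^0=\cO'$. Put
\[E=\{(\omega,x)\in Z^1\oplus I^0:r(\omega)=\partial x\},\qquad d(\omega,x)=\omega,\]
and embed $\cO$ by $f\mapsto(df,r(f))$. The map $d$ is surjective because $\cH^1(I^\bullet)=0$, and its kernel is $\cH^0(I^\bullet)=\cO'$.

Conversely, given $E$, let $G$ be the complex $\cO\hookrightarrow E$ in degrees $0$ and $1$. It is a locally free resolution of $H[-1]$, and $(\mathrm{id},d)$ is a chain map $G\to K$. Multiplication of forms gives a morphism in $\D(X')$
\[H^{\otimes q}[-q]\xleftarrow{\ \sim\ }G^{\otimes q}\to K^{\otimes q}\to K,\]
which on $\cH^q$ is the projection $H^{\otimes q}\to\wedge^qH$. For $q\le n<p$ this projection has the section
\[h_1\wedge\dots\wedge h_q\mapsto\frac1{q!}\sum_{w\in\mathfrak S_q}\operatorname{sgn}(w)\,h_{w(1)}\otimes\dots\otimes h_{w(q)}.\]
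The resulting morphism $\bigoplus_{q=0}^n\wedge^qH[-q]\to K$ is an isomorphism by Lemma \ref{lem:local}(a).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section we combine the four propositions and deduce the Hodge theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:lift} and \ref{prop:split}, each of (1) and (3) is equivalent to the existence of a sheaf of primitives. Since $p>n$, this is equivalent to the formality of $K$ by Proposition \ref{prop:formal}, and hence to each of (2) and (4) by Proposition \ref{prop:line}.
\end{proof}

\para\textbf{Remark.} The bound on $p$ served only to divide by $q!$. In every characteristic we have proved $(2)\Leftrightarrow(4)\Rightarrow(1)\Leftrightarrow(3)$.

\para\label{rem:more}\textbf{Remark.} The last section of \cite{Hab} lists three further equivalent conditions, which are covered as well. To state them, identify $H$ with $\Omega^1_{X'}(\log D')$ by the Cartier isomorphism \cite[(4.2.1.1)]{DelIll}.
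\begin{itemize}
\item The class of $0\to\cO'\to\cO\to Z^1\to H\to0$ in $\mathrm{Ext}^2(H,\cO')$ vanishes. By the long exact $\mathrm{Ext}$ sequence of $0\to d\cO\to Z^1\to H\to0$, this says that the extension $\cO$ of $d\cO$ by $\cO'$ is the restriction of an extension of $Z^1$ by $\cO'$. Such an extension is precisely a sheaf of primitives.
\item The twisted embedding of the zero section splits to first order. The bundle projection already retracts the first neighborhood onto $X'$, so this asks for a splitting module there which extends $\cO_*$. That is Proposition \ref{prop:split}.
\item There is an isomorphism $K_*\cong\bigoplus_q\Omega^q_{X'}(\log D')[-q]\otimes\cO'_*$. By Lemma \ref{lem:local}(a) this is (4).
\end{itemize}

\begin{Corollary}[\cite{DelIll,Kat}]
Suppose that $p>\dim X$ and that $(X,D)$ lifts to $W_2(k)$. Then
\[R^m\Gamma(X,\Omega^\bullet_X(\log D))\cong\bigoplus_{a+b=m}H^b(X',\Omega^a_{X'}(\log D')).\]
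If $X$ is also proper, the logarithmic Hodge-to-de Rham spectral sequence degenerates at $E_1$.
\end{Corollary}

\begin{proof}
Take the hypercohomology of the term $j=0$ of the last isomorphism in Remark \ref{rem:more}. The pair $(X',D')$ is the base change of $(X,D)$ along an automorphism of $k$, so for proper $X$ the two pairs have the same finite Hodge numbers. The $E_1$ page and the abutment then have the same dimension, and all differentials vanish.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AchZda} P. Achinger, M. Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties}, arXiv:1807.11295.
\bibitem{AriCalHab} D. Arinkin, A. C\u ald\u araru, M. Hablicsek, \emph{Derived intersections and the Hodge theorem}, arXiv:1311.2629.
\bibitem{Bar} M. Barz, \emph{Logarithmic de Rham stacks and non-abelian Hodge theory}, arXiv:2512.04300.
\bibitem{DeCFloLuc} C. De Clercq, M. Florence, G. Lucchini Arteche, \emph{Lifting vector bundles to Witt vector bundles}, arXiv:1807.04859.
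\bibitem{DelIll} P. Deligne, L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.
\bibitem{EsnVie} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.
\bibitem{Hab} M. Hablicsek, \emph{Hodge theorem for the logarithmic de Rham complex via derived intersections}, arXiv preprint, March 2015.
\bibitem{Har} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998), 981--996.
\bibitem{IshYos} R. Ishizuka, S. Yoshikawa, \emph{Hodge--Tate splitting and Akizuki--Nakano vanishing in positive characteristic}, arXiv:2609.00567.
\bibitem{Kat} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.
\bibitem{OguVol} A. Ogus, V. Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007), 1--138.
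\bibitem{Rin} G. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. 108 (1963), 195--222.
\bibitem{Sch} D. Schepler, \emph{Logarithmic nonabelian Hodge theory in characteristic $p$}, arXiv:0802.1977.
\bibitem{Ser} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958, 24--53.
\bibitem{Sri} V. Srinivas, \emph{Decomposition of the de Rham complex}, Proc. Indian Acad. Sci. Math. Sci. 100 (1990), 103--106.
\bibitem{Ter} G. Terentiuk, \emph{Ogus--Vologodsky equivalence via stacks}, arXiv:2604.04317.
\bibitem{Zda} M. Zdanowicz, \emph{Liftability of singularities and their Frobenius morphism modulo $p^2$}, arXiv:1603.05104.
\end{thebibliography}

\end{document}
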